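\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\textbf{Short 1-cycles in 3-manifolds of nonnegative Ricci curvature via estimates of distance spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Liokumovich and Zhou that a closed 3-manifold $M$ of positive Ricci curvature can be mapped to the plane with all fibers of length at most $C\Vol(M)^{1/3}$. We sort the vertices of a fine triangulation into layers by their distance from a point, order each layer suitably, and send the $i$-th vertex of the $j$-th layer to $(j,3^i)$. Curvature enters only through volume comparison, and nonnegative Ricci curvature suffices.
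\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian 3-manifold. This paper gives a short proof of the following estimate, which for $Ric>0$ is the main theorem of Liokumovich and Zhou \cite[Theorem 1.1]{LZ18}.

\begin{theorem}\label{main}
There is a universal constant $C$ such that, if $M$ has $Ric\geq 0$, then some continuous map $f:M\to\R^2$ satisfies
$$\operatorname{length}\big(f^{-1}(y)\big)\leq C\Vol(M)^{1/3}\qquad\text{for every } y\in\R^2.$$
\end{theorem}

We also recover the two additional properties obtained in \cite[Theorem 5.1]{LZ18}. The space $\Gamma$ of parametrized 1-cycles and the notion of a sweepout are recalled in \S\ref{cycles}.

\begin{theorem}\label{strong}
The map in Theorem \ref{main} can be chosen to be $C^\infty$ and, if $M$ is orientable, so that in addition its fibers form a sweepout that is continuous in $\Gamma$.
\end{theorem}

Orientability is automatic when $Ric>0$: then $b_1(M)=0$, and $\chi(M)=0$ forces $b_3(M)>0$.

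In the language of Gromov \cite{Gro83, Gro10}, Theorem \ref{main} bounds the 1-waist of $M$. Guth \cite{Gu10} asked whether such a bound holds for all metrics on the 3-torus. The continuity in Theorem \ref{strong} is what the min-max argument of \cite{CC92, NR04} requires in order to produce a short stationary geodesic net; see \cite[Corollary 1.2]{LZ18}.

Several related estimates are known. Guth \cite{Gu07} treated Euclidean domains in all codimensions, and Balacheff and Sabourau \cite{BS10} treated surfaces of given genus. Sweepouts by hypersurfaces under $Ric\geq0$ are due to Glynn-Adey and Liokumovich \cite{GL17} and to Sabourau \cite{S17}. Liokumovich and Maximo \cite{LM} combined the method of \cite{LZ18} with mean curvature flow to bound the 1-waist in terms of a positive lower bound on scalar curvature. Without curvature assumptions, Nabutovsky, Rotman and Sabourau \cite{NRS} constructed sweepouts by 1-cycles in which each connected component is short, though the total length is not controlled.

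The geometric input of our proof is the following simple consequence of Bishop's inequality. It says that distance spheres have small area, both in total and inside every ball. All balls in this paper are closed.

\begin{theorem}\label{spheres}
Suppose that $Ric\geq0$. Let $p\in M$, $a<b$, and $A=\{x: a\leq \dist(p,x)\leq b\}$. Then for all $x\in M$ and $r>0$,
$$\Vol(A)\leq 135\,(b-a)\Vol(M)^{2/3},\qquad \Vol(A\cap B_r(x))\leq 135\,(b-a)\,r^2 .$$
\end{theorem}

Let us compare our argument with that of \cite{LZ18}, the only earlier proof we know. Both slice $M$ into surfaces and then slice all these surfaces at once. In \cite{LZ18} the second slicing rests on uniformization, so the surfaces must have bounded genus. They are obtained from the sweepouts of \cite{GL17, S17}, Almgren--Pitts theory, index and genus estimates for minimal surfaces, and the Meeks--Simon--Yau theorem. Here the second inequality of Theorem \ref{spheres} takes the place of the genus bound, and none of these tools is needed. Besides volume comparison, the only result quoted for Theorem \ref{main} is that every closed Riemannian manifold has a fine triangulation by well-shaped simplices. We do not reprove the results of \cite{LZ18} on minimal surfaces, which are of independent interest.

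The idea is to work with the vertices of such a triangulation. Those near a given distance sphere form a layer. By Theorem \ref{spheres}, a subset of a layer cannot concentrate in a small ball, so it can be cut into two comparable parts across few edges. Repeated cutting orders the layer, and this ordering is a discrete sweepout of it. The orderings of adjacent layers may be unrelated. However, if the vertices of each layer are given exponentially growing heights, then linear interpolation between adjacent layers costs only a factor of two.

In \S\ref{area} we prove Theorem \ref{spheres} and define the layers. In \S\ref{cycles} we show that the fibers of a generic piecewise affine map form a sweepout. The map itself is built in \S\ref{parametric}, and the proofs are completed in \S\ref{proofs}. We discuss higher dimensions in \S\ref{further}. The proof of Theorem \ref{main} consists of \S\ref{area}, \S\ref{parametric} and the first paragraph of \S\ref{proofs}. Throughout, $C$ denotes a universal constant that may change from line to line.

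\section{Area estimates for distance spheres}\label{area}

From now on $Ric\geq0$. Let $J(t,\theta)\,dt\,d\theta$ be the volume element in polar coordinates about a point, with $J=0$ from the cut locus onward. Bishop's inequality (see \cite[Chapter III]{Ch06}) states that $J(t,\theta)/t^2$ is at most $1$ and is nonincreasing in $t$. Consequently $\Vol(B_r(x))/r^3$ is at most $4\pi/3$ and is nonincreasing in $r$.

\begin{proof}[Proof of Theorem \ref{spheres}]
Use polar coordinates about $p$. For a closed set $E\subset M$ put
$$\alpha_t(E)=\int_{S^2}\mathbf 1_E(\exp_p t\theta)\,J(t,\theta)\,d\theta .$$
Then $\Vol(A\cap E)$ is the integral of $\alpha_t(E)$ over the positive $t\in[a,b]$. Let $E_r$ be the closed $r$-neighborhood of $E$. If $t\leq 2r$, then $\alpha_t(E)\leq 4\pi t^2\leq16\pi r^2$. If $t>2r$ and $t-r\leq s\leq t$, then $J(t,\theta)\leq 4J(s,\theta)$, and $\exp_p t\theta\in E$ implies $\exp_p s\theta\in E_r$. Hence $\alpha_t(E)\leq 4\alpha_s(E_r)$, and we average this over $s$. In both cases
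$$\alpha_t(E)\leq\max\{16\pi r^2,\ 4\Vol(E_r)/r\}.$$
For the first inequality take $E=M$ and $r=\Vol(M)^{1/3}$. For the second take $E=B_r(x)$, so that $4\Vol(E_r)/r\leq \frac{128\pi}{3}r^2<135r^2$.
\end{proof}

We also need the usual covering property: with $N=20^3$,
\begin{equation}\label{doubling}
\text{every ball of radius $2r$ is covered by at most $N$ balls of radius $r/2$.}
\end{equation}
Indeed, take a maximal set of points $x_i\in B_{2r}(x)$ at mutual distances greater than $r/2$. The balls $B_{r/4}(x_i)$ are disjoint and lie in $B_{3r}(x)\subset B_{5r}(x_i)$. Each therefore has volume at least $20^{-3}\Vol(B_{3r}(x))$.

Next we discretize. A finite simplicial complex $K$ with vertex set $\V$ will be realized in $\R^{\V}$, with the standard basis vectors as vertices. Thus the coordinates $z_v$ of a point $z\in K$ are its barycentric coordinates. The following known fact requires no curvature assumption.

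\begin{theorem}[\cite{BDG18, DVW15}]\label{triangulation}
There is a universal $c>0$ such that every closed Riemannian 3-manifold $M$, after multiplication of its metric by a suitable constant, has a triangulation $T:K\to M$ whose restriction to each simplex is a smooth embedding with $c|\xi|\leq|dT(\xi)|\leq\frac12|\xi|$ for all tangent vectors $\xi$.
\end{theorem}

In \cite{BDG18} the complex is constructed at any small scale $\delta$, with edge lengths comparable to $\delta$ and with a lower bound on the thickness of simplices that depends only on the dimension. By \cite{DVW15} it triangulates $M$ through smooth, nearly isometric embeddings of the corresponding Euclidean simplices. Rescaling gives the form above. The result goes back to Whitney's method of triangulation; see \cite[\S3]{KLM} and \cite{Bo} for other accounts.

Theorems \ref{main} and \ref{strong} are scale invariant, so we fix such a triangulation and identify the vertices with their images in $M$. In $M$, every straight segment of a tetrahedron has length less than $1$, and every tetrahedron has volume at least a universal $v_0>0$. In particular $\Vol(M)\geq v_0$. The tetrahedra at a vertex lie in a unit ball, which has volume at most $4\pi/3$. So each vertex belongs to at most $D$ simplices, with $D$ universal.

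Fix $p\in M$ and define the \emph{layers}
$$S_j=\{v\in\V:\ j\leq\dist(p,v)<j+1\},\qquad j=0,1,2,\dots$$
The vertices of any simplex lie in one layer or in two consecutive layers. A tetrahedron with a vertex in $S_j$ lies in $\{j-1\leq\dist(p,\cdot)\leq j+2\}$. If that vertex is in $B_r(x)$, the tetrahedron also lies in $B_{r+1}(x)$. Hence Theorem \ref{spheres} gives, with a universal $C_0$,
\begin{equation}\label{layers}
|S_j|\leq C_0\Vol(M)^{2/3},\qquad |S_j\cap B_r(x)|\leq C_0(r+1)^2\quad\text{for all } x\in M,\ r\geq0 .
\end{equation}

\section{Families of 1-cycles}\label{cycles}

This section is used only for Theorem \ref{strong}. We adopt the definitions of \cite[\S3]{LZ18}, which come from \cite{CC92, NR04}. Embed $M$ isometrically in a Euclidean space. An element of $\Gamma_k$ is a $k$-tuple of Lipschitz paths $\gamma^i:[0,1]\to M$ with $\sum\gamma^i(0)=\sum\gamma^i(1)$ as $0$-chains. Convergence in $\Gamma_k$ means uniform convergence of the paths and $L^2$ convergence of their velocities. Put $\Gamma=\bigcup\Gamma_k$, and let $\Gamma^0$ consist of the tuples of constant paths. A \emph{sweepout} parametrized by a square $Q$ is a continuous, non-contractible map of pairs $(Q,\partial Q)\to(\Gamma,\Gamma^0)$. We say that the fibers of $f:M\to\R^2$ \emph{form a sweepout} if there is one, with $f(M)\subset Q$, whose nonconstant paths at each $y\in Q$ trace $f^{-1}(y)$ exactly once, up to finitely many points.

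A map $F:K\to\R^2$ that is affine on simplices is \emph{generic} if no three vertices have collinear images. Its \emph{overlap} is the largest number of closed tetrahedra whose images have a common point (compare \cite{Gro10}).

To obtain a smooth map we will have to modify $T$. Call a homeomorphism $\Psi:K\to M$ \emph{$\Lambda$-admissible} if it is smooth in the interior of each tetrahedron and, for some increasing homeomorphism $\omega$ of $[0,1]$,
\begin{equation}\label{admissible}
\dist(\Psi(z),\Psi(z'))\leq\Lambda\sum_v|\omega(z_v)-\omega(z'_v)|
\end{equation}
whenever $z,z'$ lie in one tetrahedron. For example, $T$ is $1$-admissible.

\begin{lemma}\label{sweepout}
Let $F$ be generic with overlap $m$, and let $\Psi$ be $\Lambda$-admissible. Then the fibers of $F\circ\Psi^{-1}$ have length at most $4\Lambda m$. If $M$ is orientable, they form a sweepout.
\end{lemma}

\begin{proof}
On a tetrahedron $\sigma$ choose affine coordinates $(y,u)\in\R^2\times\R$ with $y=F$. If $M$ is oriented, choose them positively oriented. By genericity, the plane of each face is a graph over $\R^2$. So $\sigma=\{u_-(y)\leq u\leq u_+(y)\}$ for two continuous functions $u_\pm$ on $\R^2$. Over the interior of the polygon $F(\sigma)$, the fiber in $\sigma$ is an oriented segment through the interior of $\sigma$. It varies continuously with $y$ and shrinks to a point over $\partial F(\sigma)$.

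Each coordinate $z_v$ is monotone along a segment $[z,z']\subset\sigma$, so the right side of (\ref{admissible}) also bounds the length of $\Psi([z,z'])$. This length is therefore at most $4\Lambda$, which proves the first assertion. It is also uniformly small when $|z-z'|$ is small.

\emph{Continuity.} For $y\in F(\sigma)$ let $\gamma^\sigma_y$ be the image under $\Psi$ of the segment over $y$, parametrized by $[0,1]$ with constant speed. Short end pieces of the segments contribute uniformly little length, and elsewhere $\Psi$ is smooth. So arc length along these curves depends continuously on the point of $\sigma$. It follows that $\gamma^\sigma_y$ is continuous in $y$ for the uniform norm. The $L^2$ norm of its velocity equals its length and is also continuous. Thus, as $y_n\to y$, the velocities converge weakly in $L^2$ and their norms converge, so they converge strongly. For $y\notin F(\sigma)$ let $\gamma^\sigma_y$ be the constant path assigned to the nearest point of $F(\sigma)$.

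\emph{The cycle condition.} If $y$ is not in the image of an edge, each nonconstant path ends in the interior of a triangle. The two tetrahedra at this triangle induce opposite orientations on it, so one of their paths ends where the other begins. Hence $\sum_\sigma\gamma^\sigma_y(0)=\sum_\sigma\gamma^\sigma_y(1)$ for a dense set of $y$, and by continuity for all $y$. For a large square $Q$ we obtain a continuous map $y\mapsto(\gamma^\sigma_y)_\sigma$ from $(Q,\partial Q)$ to $(\Gamma,\Gamma^0)$.

\emph{Non-contractibility.} Fix $\sigma$, and let $q:M\to S^3$ collapse the complement of $\Psi(\operatorname{int}\sigma)$ to the base point. Let $G$ be the free abelian topological group on $S^3$, with the base point as zero. By the Dold--Thom theorem \cite{DT58}, the inclusion $S^3\subset G$ induces an isomorphism on $\pi_3$. For any family $(Q,\partial Q)\to(\Gamma,\Gamma^0)$, the map
$$Q\times[0,1]\to G,\qquad (y,s)\mapsto\sum_i\big(q(\gamma^i_y(s))-q(\gamma^i_y(0))\big)$$
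vanishes on the boundary. Its class in $\pi_3(G)$ is a homotopy invariant, and is zero for families in $\Gamma^0$. For our family only the term $q(\gamma^\sigma_y(s))$ survives. It maps $\operatorname{int}F(\sigma)\times(0,1)$ homeomorphically onto the complement of the base point in $S^3$, and maps everything else to the base point. So it has degree $\pm1$, and the class is nonzero.
\end{proof}

\section{Parametric sweepouts of layers}\label{parametric}

The \emph{width} of an ordering of a set $S\subset\V$ is the largest number of edges of $K$ that join an initial segment of $S$ to the rest of $S$. This is the cutwidth of graph theory; see \cite{Hu24} for its relation to overlap.

We first treat a single layer. Cutting near the smallest ball that holds a fixed fraction of the mass is a standard device. It is used for sweepouts in \cite{GL17} and \cite[\S4]{LZ18}, and for graph separators in \cite{HP11, SS17}.

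\begin{lemma}\label{ordering}
Every $m$-element subset $S$ of a layer has an ordering of width at most $C_1\sqrt m$, where $C_1$ is universal.
\end{lemma}

\begin{proof}
Put $a=\sqrt{8NC_0}$, $\kappa=1-\frac1{2N}$ and $C_1=Da/(1-\sqrt\kappa)$. We use induction on $m$ and consider only edges with both ends in $S$. There are at most $Dm$ of them, so any ordering will do if $m\leq a^2$.

Suppose $m>a^2$. Let $B_r(x)$ be a ball of least radius that contains at least $m/(2N)$ points of $S$. By (\ref{layers}) we have $r+1\geq 2\sqrt m/a$, and so $r\geq\sqrt m/a$. By (\ref{doubling}) and the minimality of $r$, the ball $B_{2r}(x)$ contains fewer than $m/2$ points of $S$. Thus each of the sets
$$S\cap B_{r+i}(x),\qquad i=0,1,\dots,\lfloor r\rfloor,$$
has between $m/(2N)$ and $m/2$ elements. An edge has length less than $1$, so it joins such a set to its complement for at most one $i$. Hence one of these sets, $S'$, is joined to $S''=S\setminus S'$ by at most $Dm/r\leq Da\sqrt m$ edges.

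Both $S'$ and $S''$ have at most $\kappa m$ elements. Order them by induction and place $S'$ before $S''$. An initial segment splits at most one of the two sets, so the width is at most $Da\sqrt m+C_1\sqrt{\kappa m}=C_1\sqrt m$.
\end{proof}

Now we treat all layers together. The next statement plays the role of \cite[Proposition 4.3]{LZ18}, which was conjectured by Nabutovsky and joins two sweepouts of a surface at the cost of a factor of two. Here the factor appears because a sum of two positive numbers is at most twice the larger one.

\begin{proposition}\label{overlap}
Suppose that every layer is ordered with width at most $W$. Send the $i$-th vertex of $S_j$ to $(j,3^i)$ and extend affinely over simplices. The resulting map $F:K\to\R^2$ has overlap at most $2D(W+1)$.
\end{proposition}

\begin{proof}
Let $h>0$ be the second coordinate of $F$. For a tetrahedron $\sigma$, let $\sigma_j$ be the face spanned by its vertices in $S_j$. We claim that for all $j$ and all $t>0$,
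\begin{equation}\label{window}
h(\sigma_j)\text{ meets }[t/2,t]\text{ for at most $D(W+1)$ tetrahedra }\sigma.
\end{equation}
Indeed, such a face $\sigma_j$ either has a vertex with $h\in[t/2,t]$, or has an edge from a vertex with $h<t/2$ to a vertex with $h>t$. The layer $S_j$ has at most one such vertex, because $[t/2,t]$ contains at most one power of $3$. It has at most $W$ such edges. Each vertex or edge lies in at most $D$ tetrahedra, and (\ref{window}) follows.

Fix a point $(j+\theta,s)$ of the image, with $j$ an integer and $0\leq\theta<1$. Suppose that it equals $F(z)$ with $z\in\sigma$. If $\theta=0$, then $z\in\sigma_j$ and (\ref{window}) applies with $t=s$. If $\theta>0$, then $z=(1-\theta)z'+\theta z''$ with $z'\in\sigma_j$ and $z''\in\sigma_{j+1}$, and
$$s=(1-\theta)h(z')+\theta h(z'').$$
The larger summand lies in $[s/2,s]$. So $\sigma$ is counted in (\ref{window}) either for the layer $j$ with $t=s/(1-\theta)$, or for the layer $j+1$ with $t=s/\theta$.
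\end{proof}

\section{Proof of Theorems \ref{main} and \ref{strong}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{layers}) and Lemma \ref{ordering}, every layer has an ordering of width at most $C\Vol(M)^{1/3}$. Since $\Vol(M)\geq v_0$, Proposition \ref{overlap} gives a map $F$ with overlap at most $C\Vol(M)^{1/3}$. Finitely many compact sets with no common point still have none after a small perturbation. So we can move the images of the vertices slightly and make $F$ generic (no three of them collinear) without increasing the overlap. Now $F$ has rank $2$ on every tetrahedron. Each fiber of $F$ therefore consists of at most $C\Vol(M)^{1/3}$ segments or points, one in each tetrahedron that it meets. Their images in $M$ have length less than $1$, so $f=F\circ T^{-1}$ is the required map.
\end{proof}

By Lemma \ref{sweepout}, the fibers of this piecewise smooth map already form a sweepout when $M$ is orientable. What remains is smoothness. It comes from a general fact about the triangulation, which involves neither $F$ nor curvature. The proof combines two standard operations, mollification and composition with a flat function.

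\begin{lemma}\label{smoothing}
There is a $\Lambda$-admissible homeomorphism $\Psi:K\to M$, with $\Lambda$ universal, such that $\Psi^{-1}:M\to\R^{\V}$ is $C^\infty$.
\end{lemma}

\begin{proof}
Write $T^{-1}=\lambda=(\lambda_v)_{v\in\V}$ and $U_v=\{\lambda_v>0\}\subset M$. The functions $\lambda_v$ are $C$-Lipschitz. For a vertex $w$, define a vector field on $U_w$ by $X_w(T(z))=dT_z(w-z)$. It is well defined and continuous, because the segment $[z,w]$ lies in every simplex that contains $z$. Also $|X_w|\leq1$, and $X_w\lambda_v=\delta_{vw}-\lambda_v$ is continuous. Let $\eps\in(0,\frac12)$ be a universal constant, to be fixed in Step 2. The constants $C$ below do not depend on it.

\medskip
\textbf{Step 1.} We construct functions $\mu_v=\lambda_v+e_v$, smooth on $U_v$ and zero elsewhere, such that $|e_v|\leq\eps\lambda_v$ and, in the interior of every tetrahedron,
\begin{equation}\label{errors}
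|de_v|\leq C,\qquad\text{and}\qquad |X_we_v|\leq\eps\ \text{ wherever }\lambda_w\geq\eps\lambda_v>0 .
\end{equation}
Take a locally finite partition of unity $\{\chi_i\}$ on $U_v$, with compact supports contained in charts. Put $\mu_v=\sum_i\chi_i\lambda_{v,i}$, where $\lambda_{v,i}$ is a mollification of $\lambda_v$ in the $i$-th chart. As the radius of mollification tends to zero, $\lambda_{v,i}\to\lambda_v$ uniformly on $\operatorname{supp}\chi_i$, and eventually $|d\lambda_{v,i}|\leq C$ there. Moreover $X_w\lambda_{v,i}\to X_w\lambda_v$ uniformly on $\operatorname{supp}\chi_i\cap\{\lambda_w\geq\eps\lambda_v\}$. This holds because that set is a compact subset of $U_w$, where $X_w$ and $X_w\lambda_v$ are continuous and $d\lambda_v$ is bounded. Since
$$de_v=\sum_i\chi_i\,d(\lambda_{v,i}-\lambda_v)+\sum_i(\lambda_{v,i}-\lambda_v)\,d\chi_i,$$
it suffices to choose each radius small enough, and in particular so that the $i$-th term of the last sum is smaller than $2^{-i-1}\eps$. Note that $\mu_v$ is continuous on $M$ and positive exactly on $U_v$.

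\medskip
\textbf{Step 2.} Fix a tetrahedron $\sigma$, and let $O=[0,\infty)^4$ be the cone over it. Define $R:O\to O$ by
$$R(t\lambda(x))=t\mu(x),\qquad x\in T(\sigma),\ t\geq0 .$$
We claim that $R$ is a homeomorphism whose inverse is $C$-Lipschitz, and smooth in the interior.

We have $R(z)=z+e(z)$, where $e_v\circ T$ has been extended homogeneously with degree one. Writing $w=z+(w-z)$ shows that $\partial_we_v=e_v+X_we_v$ in the interior of $\sigma$. By (\ref{errors}) and homogeneity, in the interior of $O$ we have $|\partial_we_v|\leq C$ everywhere, and $|\partial_we_v|\leq2\eps$ where $z_w\geq\eps z_v$.

For interior points $z,z'$ put $z(s)=(1-s)z+sz'$. Then
$$R(z')-R(z)=(I+A)(z'-z),\qquad A_{vw}=\int_0^1\partial_we_v(z(s))\,ds .$$
Number the four vertices so that $z_v+z'_v$ is nondecreasing. If $w\geq v$ and $\eps\leq s\leq1-\eps$, then
$$z_w(s)\geq\eps(z_w+z'_w)\geq\eps(z_v+z'_v)\geq\eps z_v(s).$$
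Hence $|A_{vw}|\leq C\eps$ for $w\geq v$. So $I+A$ is within $C\eps$ of a triangular matrix with unit diagonal and entries bounded by $C$. We fix $\eps$ so small that this forces $\|(I+A)^{-1}\|\leq C$.

It follows that $|z'-z|\leq C|R(z')-R(z)|$ on $O$, and that $R$ is a local diffeomorphism in the interior. Since $|R_v(z)-z_v|\leq\eps z_v$, the map $R$ is proper both on $O$ and as a self-map of the interior. The image of the interior is thus open and closed in the interior, and $R$ is onto. This proves the claim.

\medskip
\textbf{Step 3.} Let $\beta:\R\to[0,\infty)$ be a smooth convex function that vanishes exactly on $(-\infty,0]$. For $k\geq1$ the function $\beta(t\mu_v(x)-1/k)$ is smooth on $M\times\R$, because it vanishes near $\{\mu_v=0\}\times\R$. Put
$$\psi(s)=\sum_{k\geq1}c_k\,\beta(s-1/k),$$
with $c_k>0$ decreasing so fast that $\psi$ and all the functions $\psi(t\mu_v(x))$ are smooth. Normalize so that $\psi(1)=1$. Then $\psi$ is convex, $\psi(0)=0$, and $\psi'>0$ on $(0,\infty)$. Its inverse $\omega$ on $[0,1]$ satisfies $\omega(s)\geq s$.

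For each $x\in M$ there is a unique $t(x)>0$ with $\sum_v\psi(t(x)\mu_v(x))=1$. By the implicit function theorem $t(x)$ is smooth. Therefore
$$\Phi(x)=\big(\psi(t(x)\mu_v(x))\big)_{v\in\V}$$
is a smooth map to $\R^{\V}$, and $\Phi(x)$ lies in the same open simplex of $K$ as $\lambda(x)$. For $z\in\sigma$ write $\omega(z)=(\omega(z_v))_v$. The equation $\Phi(x)=z$ says that $x\in T(\sigma)$ and $\omega(z)=R(t\lambda(x))$ for some $t>0$. By Step 2 it has the unique solution
$$x=\Psi(z):=T\big(\pi(R^{-1}(\omega(z)))\big),$$
where $\pi:O\setminus\{0\}\to\sigma$ is the radial projection. So $\Phi:M\to K$ is a homeomorphism, and its inverse $\Psi$ is smooth in the interior of each tetrahedron. The coordinates of $\omega(z)$ sum to at least $1$, so those of $R^{-1}(\omega(z))$ sum to at least $1/2$. On that part of $O$ the projection $\pi$ is $C$-Lipschitz. This gives (\ref{admissible}) with a universal $\Lambda$.
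\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Take the generic map $F$ from the proof of Theorem \ref{main}, and $\Psi$ from Lemma \ref{smoothing}. Since $F$ is the restriction of a linear map $\R^{\V}\to\R^2$, the map $f=F\circ\Psi^{-1}$ is smooth. By Lemma \ref{sweepout} its fibers have length at most $C\Vol(M)^{1/3}$, and they form a sweepout if $M$ is orientable.
\end{proof}

\section{Further discussion}\label{further}

The proof of Theorem \ref{main} uses no three-dimensional topology. For a closed manifold $M^n$ with $n\geq3$ and $Ric\geq0$, the cited triangulation theorem still applies, and only exponents and constants change. The bounds in (\ref{layers}) become $C_n\Vol(M)^{(n-1)/n}$ and $C_n(r+1)^{n-1}$. The ball in Lemma \ref{ordering} then has radius at least $c_nm^{1/(n-1)}$, which gives width at most $C_nm^{(n-2)/(n-1)}$. Proposition \ref{overlap} is unchanged, and a fiber of a generic map meets each simplex in a convex set of dimension at most $n-2$. We obtain a piecewise smooth map $M^n\to\R^2$ whose fibers have $(n-2)$-volume at most $C_n\Vol(M)^{(n-2)/n}$.

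It is natural to ask for the same estimate for maps to $\R^k$ with $3\leq k<n$. To iterate our argument, one would need the cuts of a layer to satisfy a local bound like the second inequality of (\ref{layers}), one dimension lower. Lemma \ref{ordering} controls only their total size.

Finally, our fibers may have many components, as in \cite{LZ18}. The construction therefore does not bound the length of a shortest closed geodesic in $(S^3,g)$.

\end{document}
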